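\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{warn}[subsubsection]{Warning}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sE}{\mathcal{E}}
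\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\MS}{\mathrm{MS}^{\mathrm{\acute et}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cd}{cd}

\title{Proper base change without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the proper base change theorem for all torsion étale sheaves of spectra on the smooth site of a derived scheme, under a finiteness hypothesis on the base. The sheaves need not be $\A^1$-invariant, and no Tate twist is inverted. We also show that left Kan extension from smooth algebras preserves étale descent with torsion coefficients, and that it computes the inverse images of torsion étale motivic spectra.
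\end{abstract}

\maketitle

\parskip 0.2cm

\section{Introduction}

Let $f : X \to S$ be a proper morphism of noetherian schemes of finite dimension.
The direct image along $f$ is known to commute with base change in two classical settings.
The first is the small étale site (see \cite[Exp.~XII, Thm.~5.1]{SGA4}):

\begin{thm}[Artin--Grothendieck]\label{thm:sga}
For every torsion abelian sheaf $\sF$ on the small étale site of $X$, the formation of $Rf_*(\sF)$ commutes with base change.
\end{thm}

The second is the site of all smooth schemes, once $\A^1$-invariance is imposed and the Tate sphere is inverted (see \cite{Ayoub,CD}):

\begin{thm}[Ayoub, Cisinski--Déglise]\label{thm:ayoub}
The functor $f_* : \mathrm{SH}(X) \to \mathrm{SH}(S)$ commutes with base change.
\end{thm}

Homotopy invariance enters Theorem~\ref{thm:ayoub} through the localization theorem of Morel and Voevodsky \cite{MV}, which is false without it.
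For closed immersions, localization gives base change before the Tate sphere is inverted, also over spectral algebraic spaces \cite{Khan}.
For étale sheaves with finite coefficients prime to the residue characteristics, homotopy invariance forces a sheaf to come from the small site \cite{Bachmann}.
Neither theorem applies to the additive group, to syntomic cohomology, or to a sheaf as simple as the free $\bZ/N$-module on $\A^1$.

We settle the question of whether proper base change holds for \emph{arbitrary} sheaves on the smooth site.
It fails with rational coefficients, and it fails in the Nisnevich topology (Example~\ref{exam:node}).
For torsion étale sheaves it holds, provided that fibre products are derived.
Write $\Shv(S)$ for the $\infty$-category of hypercomplete étale sheaves of spectra on smooth $S$-schemes.
Our bases will be \emph{locally bounded} (Definition~\ref{defn:bounded}).
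This is a condition on the underlying classical scheme, satisfied for instance when the latter is of finite type over $\bZ$ or over a separably closed field.
We have (see Theorem~\ref{thm:pbc}):

\begin{thmX}\label{thm:A}
Let $f : X \to S$ be a proper morphism and $g : S' \to S$ an arbitrary morphism of locally bounded derived schemes, with base changes $f'$ and $g'$.
For every torsion sheaf $\sF \in \Shv(X)$, the canonical morphism $g^*f_*(\sF) \to f'_*g'^*(\sF)$ is invertible.
\end{thmX}

The functor $g^*$ is defined by left Kan extension followed by sheafification.
On affine schemes of finite type over a bounded base, the second step turns out to do nothing (see Corollary~\ref{cor:descent}):

\begin{thmX}\label{thm:B}
Let $R$ be a bounded animated ring and $\sF \in \Shv(\Spec R)$ a torsion sheaf.
The left Kan extension of $\sF$ from smooth $R$-algebras satisfies étale hyperdescent on the animated $R$-algebras $A$ with $\pi_0(A)$ finitely generated over $\pi_0(R)$.
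In characteristic $p$, and with $p$-power torsion coefficients, it does so on all animated $R$-algebras.
\end{thmX}

Statements of this kind were known for particular theories, such as syntomic cohomology (\cite[Thm.~5.1]{AMMN}, \cite[\S8.4]{BL}).
There the extension to singular rings has an independent definition, and it is then proved to be a left Kan extension.
Theorem~\ref{thm:B} needs no such definition.

Our third result concerns the étale version of the motivic spectra of Annala, Hoyois and Iwasa \cite{AI,AHI}, which are not assumed to be $\A^1$-invariant.
Their inverse images involve two further localizations, one to restore blow-up excision and one to restore the $\bP^1$-deloopings.
With torsion coefficients these also do nothing (see Theorem~\ref{thm:ms} and Corollary~\ref{cor:ms}):

\begin{thmX}\label{thm:C}
Over locally bounded derived schemes, inverse images of torsion étale motivic spectra are computed termwise.
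In particular, the infinite loop functor and the slice filtration commute with arbitrary base change modulo any positive integer.
Over a bounded ring, the cohomology of a singular affine scheme of finite type is left Kan extended from that of smooth affine schemes.
\end{thmX}

Base change for motivic spectra along smooth projective morphisms follows from Atiyah duality \cite{AHIduality}, and a six-functor formalism for non-$\A^1$-invariant motivic theory is the subject of the recent preprint \cite{SixFunctors}.
We claim no priority for proper base change after $\bP^1$-stabilization.
To our knowledge, what is new is that it holds before stabilization, along with the resulting formula for inverse images.
That formula is false in the Nisnevich topology (Warning~\ref{warn:K}).

\subsection{Outline}

Section~\ref{sec:sheaves} sets up the smooth site and its functoriality.
In Section~\ref{sec:results} we state a single comparison theorem (Theorem~\ref{thm:main}) and deduce Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} from it.
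It says that the cohomology of $X \times_S \Spec(A)$, as a functor of $A$, is left Kan extended from smooth algebras.

Section~\ref{sec:proof} contains the proof, which has three steps:
\begin{itemize}
\item We resolve $A$ by ind-smooth algebras $A_n$, all henselian along one common quotient $\Abar$ (Corollary~\ref{cor:resolution}).
\item Left Kan extensions from smooth schemes commute with such resolutions, because a smooth scheme looks like a vector bundle near a section (Proposition~\ref{prop:linear}).
\item By Gabber's theorem, the cohomology of all the schemes $X \times_S \Spec(A_n)$ can be computed on the single scheme $X \times_S \Spec(\Abar)$. There we apply the second step again, to each stalk (Proposition~\ref{prop:cohomology}).
\end{itemize}
The second step is a form of Mathew's criterion for left Kan extensions \cite[App.~A]{EHKSY}.
We prove it by the linear approximation argument of \cite{MV}, in the derived form found in \cite{Khan}.
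Henselian simplicial resolutions have been combined with rigidity theorems before, for particular coefficients; see \cite{AMMN,BL}, and \cite[\S5]{CS} for related arguments in flat cohomology.
For quasi-coherent sheaves in characteristic $p$, the passage to the closed fibre in the third step is the henselian GAGA theorem of \cite{Devadas}.
Theorem~\ref{thm:sga} is an input to our argument and is not reproved.

\subsection{Notation and conventions}

A \emph{ring} is an animated commutative ring, and a \emph{scheme} is a quasi-compact and separated derived scheme.
Tensor products and fibre products are derived.
We write $S_\cl$ for the classical scheme underlying $S$; the two have the same small étale site.
A morphism is \emph{proper} if the underlying classical morphism is.
For an $S$-scheme $X$ and a morphism $\Spec(A) \to S$, we put $X_A = X \times_S \Spec(A)$.

A ring is \emph{local} or \emph{strictly henselian} if its $\pi_0$ is.
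A \emph{henselian surjection} is a map $A \to \Abar$ to a discrete ring such that $\pi_0(A) \to \Abar$ is surjective and its kernel defines a henselian pair.
The colimit of a simplicial object $A_\bullet$ is denoted $|A_\bullet|$.
If $A_\bullet$ is a simplicial ring, then $\pi_0|A_\bullet|$ is a quotient of $\pi_0(A_0)$.
Since $[0]$ is terminal in the simplex category, $A_\bullet$ is canonically a simplicial $A_0$-algebra.

\section{Sheaves on the smooth site}\label{sec:sheaves}

\subsection{Étale hypercohomology}

\begin{defn}\label{defn:bounded}
A scheme $S$ is \emph{bounded} if $S_\cl$ is noetherian of finite Krull dimension and the cohomological dimensions of its residue fields have a finite upper bound.
It is \emph{locally bounded} if it admits an étale cover by a bounded scheme.
A ring is bounded if its spectrum is.
\end{defn}

\begin{rem}\label{rem:bounded}
The scheme $\Spec(\bZ)$ is locally bounded, as one sees by adjoining third or fourth roots of unity.
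Both conditions pass from $S$ to any $S$-scheme $Y$ with $Y_\cl$ of finite type over $S_\cl$.
We use the following two facts \cite[Cor.~3.29, Prop.~2.10]{CM}.

\noindent(i)
If $Y$ is bounded, there is an integer $c$ such that $H^p(U,-)$ vanishes on abelian étale sheaves for all $p>c$ and all quasi-compact étale $Y$-schemes $U$.

\noindent(ii)
If $Y$ is locally bounded, every hypercomplete sheaf of spectra on its small étale site is the limit of its Postnikov tower.
\end{rem}

\begin{constr}
Let $\sE$ be a sheaf of spectra on the small étale site of a scheme $Y$.
Its \emph{hypercohomology} is
\[ \HH(Y,\sE) = \varprojlim_m \Gamma(Y, \tau_{\le m}\sE). \]
This is an exact functor of $\sE$ which inverts stalkwise isomorphisms.
If $Y$ is locally bounded, it computes the sections of the hypercompletion of $\sE$.
If there is an integer $c$ with $H^p(Y,\pi_q\sE)=0$ for all $p>c$ and all $q$, then the spectral sequence
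\begin{equation}\label{eq:ss}
H^p(Y,\pi_q\sE) \Longrightarrow \pi_{q-p}\HH(Y,\sE)
\end{equation}
has finitely many nonzero columns and converges strongly.

We say that $\sE$ is \emph{torsion} if its homotopy sheaves are.
We write $\cd(Y)$ for the étale cohomological dimension of $Y$ with respect to torsion sheaves.
\end{constr}

\begin{lem}\label{lem:colimits}
Suppose that $\cd(Y)$ is finite.
Then $\HH(Y,-)$ preserves colimits of torsion sheaves, and takes torsion sheaves to spectra with torsion homotopy groups.
\end{lem}

\begin{proof}
The functors $H^p(Y,-)$ commute with filtered colimits.
Hence they preserve direct sums and take torsion sheaves to torsion groups.
By \eqref{eq:ss}, the same holds for $\HH(Y,-)$ on torsion sheaves.
An exact functor that preserves direct sums preserves all colimits.
\end{proof}

We need the following extension of Theorem~\ref{thm:sga} \cite[Cor.~1]{Gabber}.

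\begin{thm}[Gabber]\label{thm:gabber}
Let $A \to \Abar$ be a henselian surjection, $Y$ a proper $A$-scheme, and $Z = (Y_{\Abar})_\cl$.
For every torsion abelian étale sheaf $\sG$ on $Y$, restriction $H^*(Y,\sG) \to H^*(Z,\sG|_Z)$ is bijective.
\end{thm}

Here $\sG|_Z$ is the inverse image on small étale sites.
It follows that $\cd(Y) \le \cd(Z)$, and that $\HH(Y,\sE) \simeq \HH(Z,\sE|_Z)$ for every torsion sheaf of spectra $\sE$.

\subsection{Left Kan extension}

\begin{defn}
Let $\Sm_{/S}$ be the $\infty$-category of affine schemes that are smooth over $S$, and $\Shv(S)$ the $\infty$-category of hypercomplete étale sheaves of spectra on it.
We evaluate such sheaves on non-affine smooth $S$-schemes by descent.
The \emph{stalks} of $\sF \in \Shv(S)$ are its stalks at the geometric points of all $Y \in \Sm_{/S}$; they form a conservative family.
We call $\sF$ \emph{torsion} if its stalks have torsion homotopy groups, or equivalently if $\sF \otimes \bQ \simeq 0$ in $\Shv(S)$.
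\end{defn}

\begin{constr}
Let $\sP$ be a presheaf of spectra on $\Sm_{/S}$.
Its left Kan extension to all affine $S$-schemes is
\[ \rL\sP(A) = \colim_{\Spec(A) \to Y} \sP(Y), \]
where $Y$ runs through $\Sm_{/S}$.
The functor $\rL$ preserves colimits and carries the suspension spectrum of the presheaf represented by $Y$ to $\Sigma^\infty_+\Maps_S(-,Y)$.
Since smooth morphisms are of finite presentation, $\rL\sP$ preserves filtered colimits of rings.

For any $S$-scheme $Y$, let $\sP_Y$ be the sheaf on the small étale site of $Y$ associated to $\rL\sP$.
Its stalk at a geometric point $y$ is $\rL\sP(\sO^\sh_{Y,y})$.
We abbreviate $\HH(Y,\sP_Y)$ to $\HH(Y,\sP)$.
This is functorial in $Y$, and it satisfies étale hyperdescent, being a limit of truncated sheaves.
\end{constr}

\begin{lem}\label{lem:continuity}
Let $Y = \varprojlim Y_i$ be a cofiltered limit of $S$-schemes along affine morphisms.
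Suppose there is an integer $c$ with $H^p(Y_i, \pi_q\sP_{Y_i}) = 0$ for all $p>c$ and all $q$ and $i$.
Then $\colim \HH(Y_i,\sP) \to \HH(Y,\sP)$ is invertible.
\end{lem}

\begin{proof}
The sheaf $\pi_q\sP_Y$ is the colimit of the inverse images of the sheaves $\pi_q\sP_{Y_i}$, as one checks on stalks.
Hence $H^p(Y,\pi_q\sP_Y) = \colim H^p(Y_i,\pi_q\sP_{Y_i})$ by \cite[Exp.~VII, \S5]{SGA4}.
The spectral sequences \eqref{eq:ss} for $Y$ and for all the $Y_i$ lie in the columns $0 \le p \le c$, so we may pass to the colimit.
\end{proof}

\subsection{Functoriality}

\begin{constr}
For a morphism $g : S' \to S$, define $g_* : \Shv(S') \to \Shv(S)$ by $(g_*\sG)(Y) = \sG(Y \times_S S')$, and let $g^*$ be its left adjoint.
When $g$ is smooth, $g^*$ is given by restriction.
\end{constr}

\begin{lem}\label{lem:pullback}
Let $\sF \in \Shv(S)$.

\noindent{\em(i)}
The sheaf $g^*\sF$ is the hypersheafification of the restriction of $\rL\sF$ to $\Sm_{/S'}$.
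Its stalk at a geometric point $y$ of $Y \in \Sm_{/S'}$ is $\rL\sF(\sO^\sh_{Y,y})$.

\noindent{\em(ii)}
If $S'$ is locally bounded, then $(g^*\sF)(Y) \simeq \HH(Y,\sF)$ for every smooth $S'$-scheme $Y$.

\noindent{\em(iii)}
If $\sF$ is torsion, then so are $g^*\sF$ and the sheaves $\sF_Y$, for all $S$-schemes $Y$.
The same holds for $p$-power torsion.
\end{lem}

\begin{proof}
The functor on presheaves described in (i) preserves colimits.
It takes the suspension spectrum of $Y \in \Sm_{/S}$ to that of $Y \times_S S'$.
Its right adjoint is therefore $g_*$, which proves (i).
Claim (ii) follows from (i) and Remark~\ref{rem:bounded}(ii).
For (iii), the functor $g^*$ commutes with tensoring by $\bQ$ and by $\bZ[1/p]$.
This gives the claim for $g^*\sF$, and the claim for $\sF_Y$ follows from (i) with $S'=Y$.
\end{proof}

\begin{constr}\label{constr:alpha}
Let $S = \Spec(R)$ be locally bounded, $f : X \to S$ proper, and $\sF \in \Shv(X)$.
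For a smooth $R$-algebra $B$, the scheme $X_B$ is smooth over $X$ and locally bounded.
Thus $(f_*\sF)(B) = \sF(X_B) \simeq \HH(X_B,\sF)$.
By the universal property of left Kan extension, this extends to a natural transformation
\[ \alpha_A : \rL(f_*\sF)(A) \longrightarrow \HH(X_A,\sF) \]
on all $R$-algebras $A$.
\end{constr}

\section{Results}\label{sec:results}

\subsection{The comparison theorem}

The following is our main result. It is proved in Section~\ref{sec:proof}.

\begin{thm}[Comparison]\label{thm:main}
Let $S = \Spec(R)$ be locally bounded, $f : X \to S$ proper, and $\sF \in \Shv(X)$ torsion.
Then $\alpha_A$ is invertible for every $R$-algebra $A$ satisfying one of these conditions:

\noindent{\em(a)}
The ring $A$ is local and strictly henselian.

\noindent{\em(b)}
The ring $R$ is bounded, and $\pi_0(A)$ is finitely generated over $\pi_0(R)$.
\end{thm}

The theorem already has content when $f$ is the identity.

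\begin{cor}\label{cor:descent}
Let $R$ be a bounded ring and $\sF \in \Shv(\Spec R)$ a torsion sheaf.

\noindent{\em(i)}
On $R$-algebras $A$ with $\pi_0(A)$ finitely generated over $\pi_0(R)$, we have $\rL\sF(A) \simeq \HH(\Spec A,\sF)$.
In particular $\rL\sF$ satisfies étale hyperdescent there.

\noindent{\em(ii)}
If a prime $p$ vanishes in $\pi_0(R)$ and $\sF$ is $p$-power torsion, then the same holds on all $R$-algebras.
\end{cor}

\begin{proof}
Claim (i) is Theorem~\ref{thm:main}(b) for $X=S$.
For (ii), write $A$ as a filtered colimit of finitely presented $R$-algebras.
Noetherian affine $\bF_p$-schemes have $p$-cohomological dimension at most $1$ \cite[Exp.~X, Thm.~5.1]{SGA4}.
By Lemmas~\ref{lem:pullback}(iii) and \ref{lem:continuity}, both sides of (i) commute with this colimit.
\end{proof}

\subsection{Proper base change}

\begin{thm}\label{thm:pbc}
Consider a cartesian square of schemes
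\[ \begin{tikzcd}
X' \ar{r}{g'}\ar{d}{f'} & X \ar{d}{f} \\
S' \ar{r}{g} & S
\end{tikzcd} \]
with $f$ proper and with $S$ and $S'$ locally bounded.
For every torsion sheaf $\sF \in \Shv(X)$, the sheaf $f_*\sF$ is torsion, and the canonical morphism $g^*f_*\sF \to f'_*g'^*\sF$ is invertible.
\end{thm}

\begin{proof}
All the functors involved commute with restriction to open subschemes of $S$, so we may assume that $S$ is affine.
Let $y$ be a geometric point of some $Y \in \Sm_{/S'}$ and put $A = \sO^\sh_{Y,y}$.
By Lemma~\ref{lem:pullback}(i), the stalk of $g^*f_*\sF$ at $y$ is $\rL(f_*\sF)(A)$.

By Lemma~\ref{lem:pullback}(ii), the stalk of $f'_*g'^*\sF$ is the colimit of the spectra $\HH(X \times_S V,\sF)$, where $V$ runs through the affine étale neighbourhoods of $y$.
We may restrict to those $V$ lying over one fixed bounded neighbourhood.
Remark~\ref{rem:bounded}(i) and Lemma~\ref{lem:continuity} then identify this colimit with $\HH(X_A,\sF)$.

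The base change morphism is adjoint to the pullback maps $\sF(X \times_S W) \to \HH(X' \times_S W,\sF)$, for $W \in \Sm_{/S}$.
It therefore induces $\alpha_A$ on stalks, and $\alpha_A$ is invertible by Theorem~\ref{thm:main}(a).

Taking $g$ to be the identity, we see that the stalks of $f_*\sF$ have the form $\HH(X_A,\sF)$.
A proper scheme of dimension $d$ over a separably closed field has $\cd \le 2d$ \cite[Exp.~X, \S\S4--5]{SGA4}.
So $\cd(X_A)$ is finite by Theorem~\ref{thm:gabber}, and the stalks are torsion by Lemma~\ref{lem:colimits}.
\end{proof}

\begin{exam}
For constant sheaves, Theorem~\ref{thm:pbc} is a case of Theorem~\ref{thm:sga}.
For $\sF = \bG_a$ in characteristic $p$, the spectrum $\HH(X_A,\sF)$ is the coherent cohomology of $X_A$.
For $\sF$ the cofibre of multiplication by $N$ on $\bG_m$, it is the flat cohomology of $X_A$ with coefficients in $\mu_N[1]$, whether or not $N$ is invertible.
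The theorem applies equally to tensor products of such sheaves, and to the free $\bZ/N$-module on any smooth $X$-scheme.
\end{exam}

\subsection{Motivic spectra}

\begin{defn}
A sheaf $\sF \in \Shv(S)$ satisfies \emph{blow-up excision} if it takes the blow-up square of every closed immersion between smooth $S$-schemes to a cartesian square.
An \emph{étale motivic spectrum} over $S$ is a symmetric $\bP^1$-spectrum $E = (E_n)_{n \ge 0}$ in $\Shv(S)$ such that each $E_n$ satisfies blow-up excision and each structure map $E_n \to \Omega_{\bP^1}E_{n+1}$ is invertible.
We write $\MS(S)$ for the $\infty$-category that they form.
We call $E$ \emph{torsion} if every $E_n$ is.
\end{defn}

\begin{rem}
This is the construction of \cite{AI,AHI}, with étale hyperdescent imposed.
The $\infty$-category $\MS(S)$ is stable and presentably symmetric monoidal, and $\bP^1$ is invertible in it \cite[\S1]{AI}.
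Finite limits and colimits are computed termwise, so $E/N$ is torsion for every $E$ and every $N \ge 1$.
Direct images are also computed termwise.
Inverse images are their left adjoints, and they are symmetric monoidal.
\end{rem}

\begin{thm}\label{thm:ms}
Let $g : S' \to S$ be a morphism of locally bounded schemes and $E \in \MS(S)$ a torsion motivic spectrum.
Then the canonical morphism $g^*(E_n) \to (g^*E)_n$ is invertible for all $n$.
\end{thm}

\begin{proof}
The functor $g^* : \Shv(S) \to \Shv(S')$ is symmetric monoidal and preserves $\bP^1$.
On all symmetric $\bP^1$-spectra, its termwise application is therefore left adjoint to termwise direct image.
It suffices to show that $(g^*E_n)_n$ belongs to $\MS(S')$.

\noindent\emph{Step 1}.
Let $q : \bP^1_S \to S$ be the projection.
For $\sF \in \Shv(S)$, the sheaf $\Omega_{\bP^1}\sF$ is the fibre of the map $q_*q^*\sF \to \sF$ given by the section at infinity.
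If $\sF$ is torsion, Theorem~\ref{thm:pbc} shows that $g^*\Omega_{\bP^1}\sF \to \Omega_{\bP^1}g^*\sF$ is invertible.
Hence the structure maps of $(g^*E_n)_n$ are invertible.

\noindent\emph{Step 2}.
Let $\sF \in \Shv(S)$ be torsion and satisfy blow-up excision.
Put $V = \A^c_S$, and consider the blow-up square of its zero section.
Each of its four corners $W$ is smooth over $S$ and has a proper morphism $q_W : W \to V$.
Blow-ups commute with smooth base change, so the four sheaves $(q_W)_*(\sF|_W)$ form a cartesian square in $\Shv(V)$.

Now take the inverse image of this square along $\A^c_{S'} \to \A^c_S$.
The result is cartesian, and by Theorem~\ref{thm:pbc} it is the analogous square for $g^*\sF$.
Thus $g^*\sF$ satisfies excision for every closed immersion obtained from the zero section of $\A^c_{S'}$ by smooth base change.
Zariski-locally on its target, every closed immersion between smooth $S'$-schemes is of this form.
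Since the excision condition is local on the target, $g^*\sF$ satisfies blow-up excision.
\end{proof}

An object of $\MS(S)$ is \emph{$n$-effective} if it lies in the localizing subcategory generated by the objects $\Sigma^n_{\bP^1}\Sigma^\infty_+Y$, for $Y \in \Sm_{/S}$.
Let $\Fil^n$ denote the $n$-effective cover.
These functors form the slice filtration.

\begin{cor}\label{cor:ms}
Let $g : S' \to S$ be a morphism of locally bounded schemes.

\noindent{\em(i)}
Suppose that $S = \Spec(R)$ is bounded and that $S' = \Spec(A)$, with $\pi_0(A)$ finitely generated over $\pi_0(R)$.
For every torsion $E \in \MS(S)$ we have
\[ (g^*E)_n(\Spec A) \simeq \colim_{B \to A} E_n(\Spec B), \]
where $B$ runs through the smooth $R$-algebras.

\noindent{\em(ii)}
For $f : X \to S$ proper and $E \in \MS(X)$ torsion, the morphism $g^*f_*E \to f'_*g'^*E$ is invertible.

\noindent{\em(iii)}
For every $E \in \MS(S)$, $n \in \bZ$ and $N \ge 1$, we have $g^*\Fil^n(E/N) \simeq \Fil^n g^*(E/N)$.
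\end{cor}

\begin{proof}
For (i), combine Theorem~\ref{thm:ms}, Lemma~\ref{lem:pullback}(ii) and Corollary~\ref{cor:descent}.
For (ii), the spectrum $f_*E$ is torsion by Theorem~\ref{thm:pbc}.
All four functors are then computed termwise, and we apply Theorem~\ref{thm:pbc} to each term.

For (iii), we may assume $n=0$ after twisting.
Let $C$ be the cofibre of $\Fil^0E \to E$, so that $C_0 \simeq 0$.
Since $C/N$ is torsion, Theorem~\ref{thm:ms} gives $(g^*(C/N))_0 \simeq 0$.
Thus $g^*(C/N)$ is right orthogonal to the $0$-effective objects.
As $g^*\Fil^0(E/N)$ is $0$-effective, it is the $0$-effective cover of $g^*(E/N)$.
\end{proof}

\subsection{Counterexamples}

\begin{exam}\label{exam:node}
Let $S = \Spec(\bC[t])$, and let $X \subset \bP^2_S$ be defined by $y^2z = x^3 + x^2z + tz^3$.
The scheme $X$ is smooth over $\bC$, and $f : X \to S$ is flat with connected fibres.
Let $g$ be the inclusion of the origin, so that $X'$ is the nodal cubic.

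For $Y$ smooth over $S$, the scheme $X \times_S Y$ is smooth over $\bC$.
It therefore has no higher étale cohomology with coefficients in the constant sheaf $\bQ$ \cite{Deninger}.
It follows that $f_*\bQ \simeq \bQ$, and so $g^*f_*\bQ \simeq \bQ$.
On the other hand, $H^1(X',\bQ) = \bQ$.
Thus Theorem~\ref{thm:pbc} fails for sheaves that are not torsion.

In the Nisnevich topology, no constant sheaf has higher cohomology on a smooth $\bC$-scheme, whereas $H^1_{\mathrm{Nis}}(X',\bZ/N) = \bZ/N$.
So the theorem fails for torsion Nisnevich sheaves.
The affine nodal cubic shows that Corollary~\ref{cor:descent} also fails in both cases: the left Kan extension is connective, but $H^1$ is nonzero.
\end{exam}

\begin{warn}\label{warn:K}
Corollary~\ref{cor:ms}(i) has no Nisnevich analogue.
The motivic spectrum representing algebraic K-theory is stable under base change \cite{AI}.
The spectrum $K(B)/N$ is connective for every smooth $\bC$-algebra $B$, while the affine nodal cubic has $K_{-1} = \bZ$.
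\end{warn}

\begin{warn}
The localization theorem and the projection formula remain false in $\Shv(S)$, even for torsion sheaves.
Let $i$ be the inclusion of the origin in $S = \Spec(\bF_p[t])$, let $j$ be its complement, and let $\sO$ be the strict henselization of $S$ at the origin.
Write $j_\sharp$ for the left adjoint of $j^*$ and $\mathbf{1}$ for the unit sheaf.
The stalk of $i_*i^*\bG_a$ at the origin is $\sO/t$.
The cofibre of $j_\sharp j^*\bG_a \to \bG_a$ and the sheaf $\bG_a \otimes i_*(\mathbf{1})$ both have stalk $\sO$ there.
\end{warn}

\section{Proof of the comparison theorem}\label{sec:proof}

\subsection{Henselian resolutions}

\begin{constr}
Let $C \to \Abar$ be a map from a ring to a discrete ring.
Write $C^h$ for the filtered colimit of the étale $C$-algebras equipped with a $C$-algebra map to $\Abar$.
This construction commutes with filtered colimits in $C$.
If $\Abar$ is a separably closed field, then $C^h$ is the strict henselization of $C$ at the given geometric point.

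Étale algebras have the unique lifting property against henselian surjections.
So for every henselian surjection $D \to \Abar$, restriction gives an isomorphism
\begin{equation}\label{eq:universal}
\Maps_{/\Abar}(C^h, D) \simeq \Maps_{/\Abar}(C,D).
\end{equation}
If $C^h \to \Abar$ is surjective on $\pi_0$, then it is itself a henselian surjection.
\end{constr}

\begin{lem}\label{lem:henselization}
Let $C_\bullet$ be a simplicial ring with a map $|C_\bullet| \to \Abar$, and suppose that $C_0^h \to \Abar$ is surjective on $\pi_0$.
Then each $C_n^h \to \Abar$ is a henselian surjection, and $|C_\bullet^h| \to |C_\bullet|^h$ is invertible.
\end{lem}

\begin{proof}
The rings $C_n^h$ and $|C_\bullet|^h$ receive maps from $C_0^h$, so their maps to $\Abar$ are henselian surjections.
The same is true of $|C_\bullet^h|$, because its $\pi_0$ is a quotient of $\pi_0(C_0^h)$.
By \eqref{eq:universal}, the rings $|C_\bullet^h|$ and $|C_\bullet|^h$ both corepresent the functor $D \mapsto \varprojlim_n \Maps_{/\Abar}(C_n,D)$ on henselian surjections.
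\end{proof}

\begin{cor}\label{cor:resolution}
Let $A$ be an $R$-algebra and $A \to \Abar$ a henselian surjection.
There is a simplicial $R$-algebra $P_\bullet$ over $A$ such that each $P_n$ is a polynomial $R$-algebra surjecting onto $\Abar$, and such that $|P_\bullet^h| \simeq A$.
\end{cor}

\begin{proof}
Choose a simplicial resolution $|P_\bullet| \simeq A$ by polynomial $R$-algebras, on possibly infinite sets of variables.
Then $\pi_0(P_0) \to \pi_0(A)$ is surjective, and Lemma~\ref{lem:henselization} gives $|P_\bullet^h| \simeq A^h \simeq A$.
\end{proof}

\subsection{Linear approximation}

No torsion or boundedness hypothesis is needed in this subsection.

\begin{prop}\label{prop:linear}
Let $A_\bullet$ be a simplicial ring over a scheme $S$, with colimit $A$.
Suppose given a map $A \to \Abar$ such that each $A_n \to \Abar$ is a henselian surjection.
Then for every presheaf of spectra $\sP$ on $\Sm_{/S}$, the map $|\rL\sP(A_\bullet)| \to \rL\sP(A)$ is invertible.
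\end{prop}

\begin{proof}
The functors $\rL$ and $\Sigma^\infty_+$ preserve colimits.
It therefore suffices to show, for each $Y \in \Sm_{/S}$, that
\[ |\Maps_S(\Spec A_\bullet, Y)| \longrightarrow \Maps_S(\Spec A, Y) \]
is an isomorphism of spaces.
As $S$ is separated, $Y \times_S \Spec(A_0)$ is the spectrum of a smooth $A_0$-algebra $B$.
We have $\Maps_S(\Spec C,Y) = \Maps_{A_0}(B,C)$ for every $A_0$-algebra $C$.

The space $\Maps_{A_0}(B,\Abar)$ is discrete; fix a point $\varphi$ in it.
For an $A_0$-algebra $C$ equipped with a henselian surjection to $\Abar$, let $M_\varphi(C)$ be the fibre of $\Maps_{A_0}(B,C)$ over $\varphi$.
The rings $A_n$ and $A$ are all of this kind, and we must show that $|M_\varphi(A_\bullet)| \simeq M_\varphi(A)$.

Sections of smooth affine schemes lift along henselian pairs \cite{Elkik}.
So $\varphi$ lifts to a map $B \to \pi_0(A_0)$, and then by smoothness to a map $\psi : B \to A_0$.
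Let $N = L_{B/A_0} \otimes_{B,\psi} A_0$, a finitely generated projective $A_0$-module.
The universal derivation gives a map $\Fib(\psi) \to N$ which is surjective on $\pi_0$.
Choose a section of it.
This yields a map of augmented smooth $A_0$-algebras
\[ u : \Sym_{A_0}(N) \longrightarrow B \]
which induces an isomorphism on cotangent complexes along the augmentations.
Hence $u$ is étale on an open neighbourhood $U \subset \Spec(B)$ of the section $\psi$.

Every closed point of $\Spec(C)$ lies in $\Spec(\Abar)$.
So every morphism $\Spec(C) \to \Spec(B)$ lifting $\varphi$ factors through $U$.
By the unique lifting property for étale morphisms, $u$ identifies $M_\varphi(C)$ with the space of maps $\Sym_{A_0}(N) \to C$ lifting the zero section over $\Abar$.
In other words,
\[ M_\varphi(C) \simeq \Maps_{A_0}\bigl(N, \Fib(C \to \Abar)\bigr), \]
naturally in $C$, where the right-hand side is the space of module maps.
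The modules $\Fib(A_n \to \Abar)$ are connective, and their colimit is $\Fib(A \to \Abar)$.
Since $N$ is finitely generated and projective, $\Maps_{A_0}(N,-)$ preserves colimits of simplicial connective modules.
This proves the claim.
\end{proof}

\subsection{The proof}

Let $S = \Spec(R)$, $f$ and $\sF$ be as in Theorem~\ref{thm:main}.
By Lemma~\ref{lem:pullback}(iii), all the sheaves $\sF_Y$ appearing below are torsion.

\begin{prop}\label{prop:cohomology}
Let $A_\bullet$ be a simplicial $R$-algebra with colimit $A$, and $A \to \Abar$ a map such that each $A_n \to \Abar$ is a henselian surjection.
Suppose that $Z = (X_{\Abar})_\cl$ has $\cd(Z) < \infty$.
Then $|\HH(X_{A_\bullet},\sF)| \to \HH(X_A,\sF)$ is invertible.
\end{prop}

\begin{proof}
The scheme $Z$ is compatibly embedded in $X_A$ and in all the $X_{A_n}$.
Let $\sE$ and $\sE_n$ be the restrictions of $\sF_{X_A}$ and $\sF_{X_{A_n}}$ to the small étale site of $Z$.
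Then $\sE_\bullet$ is a simplicial torsion sheaf, augmented over $\sE$.
By Theorem~\ref{thm:gabber} and Lemma~\ref{lem:colimits}, the map in the statement is identified with
\[ |\HH(Z,\sE_\bullet)| \simeq \HH(Z,|\sE_\bullet|) \longrightarrow \HH(Z,\sE). \]
It therefore suffices to show that $|\sE_\bullet| \to \sE$ is invertible on stalks.

Let $z$ be a point of $Z$ and $\kappa$ a separable closure of its residue field.
Choose an affine open $\Spec(C) \subset X$ containing the image of $z$, and put $C_\bullet = C \otimes_R A_\bullet$.
Then $|C_\bullet| \simeq C \otimes_R A$.
The residue field of $C_n$ at $z$ does not depend on $n$, so the strict henselizations $C_n^h$, formed with respect to $\kappa$, all have residue field $\kappa$.
Lemma~\ref{lem:henselization} gives $|C_\bullet^h| \simeq (C \otimes_R A)^h$.
The map on stalks is
\[ |\rL\sF(C_\bullet^h)| \longrightarrow \rL\sF\bigl((C \otimes_R A)^h\bigr). \]
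It is invertible by Proposition~\ref{prop:linear}, applied over the base $X$ and with $\kappa$ in place of $\Abar$.
\end{proof}

Now let $A$ satisfy condition (a) or (b) of Theorem~\ref{thm:main}.
In case (a), let $\Abar$ be the residue field of $A$.
In case (b), let $\Abar = \pi_0(A)$.
Either way, $A \to \Abar$ is a henselian surjection and $Z = (X_{\Abar})_\cl$ has $\cd(Z) < \infty$.
Indeed, $Z$ is proper over a separably closed field in case (a), and it is bounded in case (b).

\begin{lem}\label{lem:polynomial}
Let $P$ be a polynomial $R$-algebra with a surjection onto $\Abar$.
Then $\alpha_{P^h}$ is invertible.
\end{lem}

\begin{proof}
The source of $\alpha$ preserves filtered colimits.
We apply Lemma~\ref{lem:continuity} twice to its target.
Write $P = \colim B$, where $B$ runs through the polynomial subalgebras on finite subsets of the variables.
In case (b), keep only those $B$ that surject onto $\Abar$; they are cofinal.

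\noindent\emph{Step 1}.
Fix $B$.
The ring $B^h$ is a filtered colimit of étale $B$-algebras $B'$, and each $\alpha_{B'}$ is invertible by Construction~\ref{constr:alpha}.
We may assume that all the $B'$ are algebras over one of them, say $B_1$, which is bounded.
In case (b) this holds with $B_1 = B$.
In case (a) it holds because $S$ is locally bounded and $\Abar$ is separably closed.
The schemes $X_{B'}$ are then étale over the bounded scheme $X_{B_1}$.
By Remark~\ref{rem:bounded}(i) and Lemma~\ref{lem:continuity}, the map $\alpha_{B^h}$ is invertible.

\noindent\emph{Step 2}.
We claim that $\cd(X_{B^h})$ is bounded independently of $B$.
In case (b), the map $B^h \to \Abar$ is a henselian surjection, so $\cd(X_{B^h}) \le \cd(Z)$ by Theorem~\ref{thm:gabber}.
In case (a), the ring $B^h$ is strictly henselian, and the same theorem gives $\cd(X_{B^h}) \le 2d$, where $d$ bounds the dimensions of the fibres of $f$.
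Since $P^h = \colim B^h$, Lemma~\ref{lem:continuity} and Step 1 show that $\alpha_{P^h}$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $P_\bullet$ as in Corollary~\ref{cor:resolution} and put $A_\bullet = P_\bullet^h$.
Naturality of $\alpha$ gives a commutative square
\[ \begin{tikzcd}
{|\rL(f_*\sF)(A_\bullet)|} \ar{r}\ar{d} & {|\HH(X_{A_\bullet},\sF)|} \ar{d} \\
\rL(f_*\sF)(A) \ar{r}{\alpha_A} & \HH(X_A,\sF).
\end{tikzcd} \]
The upper arrow is invertible by Lemma~\ref{lem:polynomial}, the left arrow by Proposition~\ref{prop:linear}, and the right arrow by Proposition~\ref{prop:cohomology}.
Hence $\alpha_A$ is invertible.
\end{proof}

\end{document}
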